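# On the Q.E.D. classes of varieties of general type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that in every dimension $n\ge 2$ there are varieties of general type which are algebraically Q.E.D. equivalent only to the varieties birational to them. More generally, a Q.E.D. class can consist of a single family of simply connected manifolds with any prescribed number of moduli. The examples are resolved quotients of products of $SL_3(\mathbb F_q)$-covers of the line. We also find, in every dimension $n\ge2$, compact ball quotients which are not equivalent to a product of curves.

## 0. Introduction

Any two curves of genus at least 2 can be joined by a chain of deformations and étale covers. To see how much of this survives in higher dimension, Catanese [Ca3] introduced *Q.E.D. equivalence*. It is the relation on varieties with canonical singularities generated by birational maps, deformations and morphisms which are étale in codimension one (Definition 1.1).

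Catanese proved that algebraic surfaces of a given Kodaira dimension $\le 1$ form a single class. In an appendix to [Ca3], Grunewald showed that surfaces of general type form infinitely many classes. His classes consist of rigid quaternionic quotients of the bidisc, and each contains infinitely many birational types. This left the following problems ([Ca3, Questions 3 and 4]; the first is repeated in [BCP]).

- Are there *isolated* varieties, whose Q.E.D. class is just their birational class? In particular, is there a rigid manifold with ample canonical bundle, trivial algebraic fundamental group and no automorphisms?
- Are there, for each $n\ge2$, ball quotients of dimension $n$ which are not equivalent to a product of curves?

Our main result settles the first problem in every dimension where this is possible, including the case of surfaces.

**Theorem A.** *Let $n\ge2$ and $k\ge0$. There are smooth projective families $\mathcal X\to\mathcal H$ of $n$-folds, with $\mathcal H$ smooth and irreducible of dimension $k$ and with $K^n$ arbitrarily large, such that:*

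*i) every fibre is simply connected, has ample canonical bundle and has no nontrivial automorphism, and distinct fibres are not isomorphic;*

*ii) the varieties with canonical singularities which are birational to a fibre form exactly one Q.E.D. class.*

For $k=0$ we get infinitely many isolated manifolds of each dimension $n\ge 2$, with all the properties asked for above. For $k>0$ we get classes of general type which have moduli and contain no product of curves. The second problem also has a positive answer.

**Theorem B.** *For every $n\ge2$ there are infinitely many pairwise nonconjugate commensurability classes $\mathcal A$ of cocompact lattices in $PU(n,1)$ with the following property. The varieties whose canonical model is $\mathbb B^n/\Gamma$ for some $\Gamma\in\mathcal A$ form exactly one Q.E.D. class. This class contains smooth ball quotients and no product of curves.*

The lattices must be chosen with care. Some fake projective planes have a quasi-étale quotient with three points of type $A_2$, $p_g=0$ and $K^2=3$ [Ke], and such a surface has at least four moduli.

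Both theorems concern the algebraic version of the relation. For surfaces of general type it agrees with the complex analytic version [Ca3, §1]. For $n\ge3$ we make no claim about the analytic version.

The proof of Theorem A shows that a family of Galois covers, obtained by moving the branch locus, is open and closed in the moduli space. This method was developed for abelian covers by Catanese [Ca1] and Manetti [Ma]. Here we must also exclude quasi-étale covers and quotients. We therefore divide a product of curves by a simple group, arranging that all singularities have type $\frac1m(1,\dots,1)$ with $m>n$. These points are not canonical, so their resolution breaks the Q.E.D. link with the product. It also kills the fundamental group.

Rigid quotients of products of curves go back to Beauville and Catanese [Ca2], and fundamental groups of singular quotients are studied in [BCGP]. Our deformation argument follows Bauer and Gleissner [BG] for $n\ge3$. For $n=2$ it adapts the way Bauer and Pignatelli [BP], after Kas and Catanese, obstruct the smoothing of nodes.

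Theorem B follows Grunewald's plan, but our lattices may have torsion. In dimensions 2 and 3 the resulting singularities are not rigid, and we show that their deformations do not globalize.

Section 1 reduces both theorems to statements about canonical models. Sections 2 and 3 construct and study the families, and section 4 completes the proof of Theorem A. Section 5, which depends only on section 1, proves Theorem B.

*Notation.* Varieties are irreducible and defined over $\mathbb C$. We write $\theta_X$ for the tangent sheaf, $T^1_X=\mathrm{Ext}^1(\Omega^1_X,\mathcal O_X)$, and $\mathcal T^1_X$ for the corresponding sheaf. A *canonical model* is a projective variety with canonical singularities and ample canonical class. Every variety of general type is birational to exactly one [BCHM].

## 1. Q.E.D. equivalence and canonical models

In this section we give a criterion for a set of canonical models to be closed under Q.E.D. equivalence.

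**Definition 1.1** ([Ca3]). A surjective morphism $Y\to Y'$ is *quasi-étale* if it is étale outside a closed subset of $Y$ of codimension $\ge2$. *Q.E.D. equivalence* is the equivalence relation on complete varieties with canonical singularities generated by:

1. birational equivalence;
2. being fibres of a flat proper family over a connected algebraic base, all of whose fibres have canonical singularities;
3. quasi-étale morphisms.

We use the following known result.

**Theorem 1.2** ([Ka], [Ta, Theorem 1.1]). *Let $\mathcal Y\to B$ be a flat proper morphism to a smooth connected curve, whose fibres are varieties with canonical singularities. Then $\mathcal Y$ has canonical singularities and the plurigenera of the fibres are constant.*

A *canonical family* will mean a flat projective family of canonical models over a smooth connected curve.

**Proposition 1.3.** *Let $\mathcal F$ be a set of isomorphism classes of canonical models such that:*

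*a) if $V\to V'$ is a finite quasi-étale morphism of canonical models, then $V\in\mathcal F$ if and only if $V'\in\mathcal F$;*

*b) a canonical family with one fibre in $\mathcal F$ has all its fibres in $\mathcal F$.*

*Then the varieties whose canonical model lies in $\mathcal F$ form a union of Q.E.D. classes.*

*Proof.* We check moves 2 and 3.

For move 2 we join two points of the base by a chain of curves, and so reduce to a family $\pi:\mathcal Y\to B$ as in 1.2. If one fibre is of general type, all are. Let $rK_{\mathcal Y}$ be Cartier. The algebra $\bigoplus_j\pi_*\mathcal O(jrK_{\mathcal Y/B})$ is finitely generated, by [BCHM] applied to a resolution which is projective over $B$. By 1.2 and Grauert's theorem it is locally free and commutes with base change. Its Proj is therefore a canonical family whose fibres are the canonical models of the $Y_b$, and b) applies.

Now let $f:Y\to Y'$ be quasi-étale. The two varieties have the same Kodaira dimension [Ca3, §3], so we may assume both are of general type. Let $V'$ be the canonical model of $Y'$, and let $V$ be its normalization in $\mathbb C(Y)$.

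Since $Y'$ has canonical singularities, every prime divisor of $V'$ is the birational transform of a divisor of $Y'$. Hence the centre on $Y$ of a prime divisor of $V$ is a divisor, along which $f$ is generically étale. Thus $V\to V'$ is finite and quasi-étale. It follows that $K_V$ is ample and that $V$ has canonical singularities [KM, 5.20]. So $V$ is the canonical model of $Y$, and a) applies. $\square$

**Lemma 1.4.** *i) Let $\mathcal X\to\mathcal H$ be a flat projective family. Let $\mathcal V\to B$ be a canonical family with uncountably many fibres isomorphic to fibres of $\mathcal X$. After a finite surjective base change, $\mathcal V$ is a pull-back of $\mathcal X$ over a dense open subset of $B$.*

*ii) Let $\mathcal W\to B$ be a proper morphism from a smooth variety onto a smooth curve. A divisorial valuation of $\mathbb C(\mathcal W)$ lying over $b\in B$, whose residue field is not ruled, is defined by a component of $W_b$.*

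*Proof.* i) The scheme of isomorphisms between the two families over $B\times\mathcal H$ is a countable union of schemes of finite type. One of them dominates $B$, and so contains a curve dominating $B$. Normalize $B$ in the function field of this curve.

ii) The valuation has a centre in $W_b$. By Abhyankar's lemma, exceptional divisors over a smooth variety are ruled [Ko, VI.1]. So the centre is a divisor. $\square$

**Corollary 1.5.** *If a canonical family $\mathcal V\to B$ has a fibre $X$ with $T^1_X=0$, then all its fibres are isomorphic to $X$.*

*Proof.* The Kuranishi space of $X$ is a point, so the nearby fibres are isomorphic to $X$. By 1.4 i) we may assume that $\mathcal V$ is birational over $B$ to $\tilde X\times B$, where $\tilde X$ is a resolution of $X$. By 1.4 ii) every $V_b$ is birational to $X$, hence isomorphic to it. $\square$

**Lemma 1.6.** *Let $\Omega$ be a ball or a polydisc. Let $\Gamma,\Gamma'\subset \mathrm{Aut}(\Omega)$ be discrete groups acting freely in codimension one, and let $U,U'$ be the quotients of their free loci. Then $\pi_1(U)=\Gamma$, and every isomorphism $U\to U'$ is induced by an automorphism of $\Omega$ conjugating $\Gamma$ to $\Gamma'$.*

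*Proof.* The free loci are complements of analytic sets of codimension $\ge2$, so they are the universal covers of $U$ and $U'$. A lift of the isomorphism and its inverse extend holomorphically to $\Omega$. The extensions take values in $\Omega$ by the maximum principle. $\square$

## 2. $SL_3(\mathbb F_q)$-covers of the line and their Hurwitz spaces

Fix $n\ge2$ and $k\ge0$, and choose in turn:

- distinct primes $m_0,\dots,m_k>\max(n,7,4k+4)$, with product $M$;
- distinct primes $a_1,b_1,\dots,a_n,b_n>4M$;
- a prime $q$ with $q\equiv2 \pmod 3$ and $q\equiv1\pmod{M\prod a_ib_i}$.

By Dirichlet's theorem $q$ can be taken arbitrarily large. Let $G=SL_3(\mathbb F_q)$ and let $D$ be its diagonal subgroup. Then $|D|=(q-1)^2$ and $|G|>2(k+1)|D|$. We need two classical facts.

(G1) $G$ is simple and has trivial Schur multiplier [St].

(G2) A proper subgroup of $G$ is reducible, or solvable, or contained in a conjugate of $SO_3(\mathbb F_q)$, or of order dividing 168. This is Mitchell's classification for an odd prime $q\equiv 2 \pmod 3$; see [BHR, Tables 8.3 and 8.4].

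Take $\zeta\in\mathbb F_q^*$ of order $M$ and put
$$g=\mathrm{diag}(\zeta,\zeta^2,\zeta^{-3}),\qquad g_j=g^{M/m_j}.$$
The product $g_0\cdots g_k$ generates $\langle g\rangle$.

**Lemma 2.1.** *The normalizer of $\langle g_j\rangle$ in $G$ is $D$.*

*Proof.* If $g_j^s$ is conjugate to $g_j$, then multiplication by $s$ permutes the three distinct elements $1,2,-3$ of $\mathbb F_{m_j}$. Their second and third elementary symmetric functions are $-7$ and $-6$. Hence $s^2=s^3=1$, so $s=1$. The normalizer is therefore the centralizer, which is $D$. $\square$

The next lemma uses Levelt's description of hypergeometric groups (cf. [BH]).

**Lemma 2.2.** *For every generator $h$ of $\langle g\rangle$ and every $i$ there are $y,z\in G$, of orders $a_i,b_i$, such that $hyz=1$, $\langle h,y,z\rangle=G$, and the centralizer of $y$ is isomorphic to $GL_2(\mathbb F_q)$.*

*Proof.* Take $\alpha,\beta\in\mathbb F_q^*$ of orders $a_i,b_i$. The matrix $A=\alpha h$ has distinct eigenvalues, so it is a companion matrix in some basis. In that basis let $A'$ be the companion matrix with eigenvalues $1,\beta,\beta^{-1}$.

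The difference $A-A'$ has rank one and $\det(A^{-1}A')=\alpha^{-3}\neq1$. Therefore
$$y=h^{-1}A'=\alpha A^{-1}A'$$
is diagonalizable with eigenvalues $\alpha,\alpha,\alpha^{-2}$. Put $z=A'^{-1}$. It remains to show that $H=\langle h,y,z\rangle$ is $G$.

Suppose $W$ is a proper nonzero invariant subspace. The rank one map $A-A'$ induces zero on $W$ or on $\mathbb F_q^3/W$, so $A$ and $A'$ have a common eigenvalue. This is impossible, since the eigenvalues of $A$ have order divisible by $a_i$. Thus $H$ is irreducible.

The group $H$ is perfect, since its three generators have pairwise coprime orders and product 1. It lies in no conjugate of $SO_3$, since 1 is not an eigenvalue of $y$. Its order is divisible by the prime $a_i>7$. By (G2), $H=G$. $\square$

We say that a $G$-cover $C\to\mathbb P^1$ has *monodromy* $\gamma$ at $t$ if some point over $t$ has stabilizer $\langle\gamma\rangle$ and $\gamma$ acts on its tangent line by $\exp(2\pi\sqrt{-1}/\mathrm{ord}\,\gamma)$.

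Apply 2.2 with $h=g_0\cdots g_k$ for $i=1$, and with $h=g$ for $i\ge2$. Riemann's existence theorem gives connected $G$-covers $C_i\to\mathbb P^1$ with the following data.

| curve | branch points | monodromies |
|---|---|---|
| $C_1$ | $t_0=1,\ t_1,\dots,t_k,\ 0,\ \infty$ | $g_0,\ g_1,\dots,g_k,\ y_1,\ z_1$ |
| $C_i$, $i\ge2$ | $1,\ 0,\ \infty$ | $g,\ y_i,\ z_i$ |

Since $G$ has trivial centre, the connected $G$-covers with $k+3$ ordered branch points have a fine moduli space, finite and étale over $M_{0,k+3}$ [FV]. Let $\mathcal H$ be the connected component containing $C_1$. It is smooth of dimension $k$. From now on $C_2,\dots,C_n$ are fixed, and $C_1$ is any member of $\mathcal H$.

By the Hurwitz formula $\deg K_{C_i}=|G|\kappa_i$, where
$$\kappa_1=\sum_j\Big(1-\frac1{m_j}\Big)-\frac1{a_1}-\frac1{b_1}>k+\frac12,\qquad \kappa_i=1-\frac1M-\frac1{a_i}-\frac1{b_i}>\frac12\quad(i\ge2).$$

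**Lemma 2.3.** *The element $g_j$ has $|D|/m_j$ fixed points on $C_1$, and $|D|/M$ on $C_i$ for $i\ge2$. It acts on the tangent line at each of them by $\exp(2\pi\sqrt{-1}/m_j)$.*

*Proof.* The fixed points lie over $t_j$ if $i=1$, and over $1$ otherwise. In that fibre there is a point $c$, with stabilizer $\langle g_j\rangle$ or $\langle g\rangle$ respectively, at which $g_j$ acts as stated. A point $uc$ is fixed by $g_j$ if and only if $u^{-1}g_ju\in\langle g_j\rangle$. By 2.1 this means $u\in D$, and then $u$ commutes with $g_j$. $\square$

**Lemma 2.4.** *If $\Delta$ is an effective divisor on $C_i$ of degree less than $(k+1)|D|$, then $h^0(\Delta)=1$.*

*Proof.* Otherwise there is a nonconstant map $\varphi:C_i\to\mathbb P^1$ of degree less than $(k+1)|D|$. Let $y$ be a conjugate of $y_i$. Its centralizer permutes its fixed points with stabilizers of order $a_i$. So the number of fixed points of $y$ is at least
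$$|GL_2(\mathbb F_q)|/a_i\ge q(q^2-1)>2\deg\varphi.$$
The maps $\varphi$ and $\varphi\circ y$ agree at these points, hence are equal. As $G$ is simple, $\varphi$ is $G$-invariant. This gives $\deg\varphi\ge|G|$, a contradiction. $\square$

## 3. The resolved quotients and their deformations

Let $G$ act diagonally on $P=C_1\times\dots\times C_n$, and let $F$ be the set of points with nontrivial stabilizer.

The order of a stabilizer divides one of $m_0,\dots,m_k,a_1,b_1$, and also one of $M,a_2,b_2$. Hence a nontrivial stabilizer is conjugate to some $\langle g_j\rangle$. By 2.3 the set $F$ is finite and the stabilizers act on the tangent spaces by scalars. By 2.1 and 2.3 there are exactly $(|D|/M)^{n-1}$ orbits with stabilizer of order $m_j$.

Let $\sigma:\tilde P\to P$ be the blow up of $F$, and put
$$X=\tilde P/G.$$
The stabilizers act on $\tilde P$ by reflections, so $X$ is smooth. The exceptional locus $\mathcal E$ of $\epsilon:X\to P/G$ is a disjoint union of divisors $E\cong\mathbb P^{n-1}$ with normal bundle $\mathcal O(-m_E)$, where $m_E\in\{m_0,\dots,m_k\}$.

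The same construction applied to the universal cover over $\mathcal H$ gives a smooth projective family $\mathcal X\to\mathcal H$.

### A) The canonical class

Let $f_i:X\to C_i/G=\mathbb P^1$ be the natural maps. Let $\Phi_i$ be the class of a fibre of $f_i$, and $\Phi=\sum\Phi_i$. The class $\Phi$ is the pull-back of an ample class on $P/G$, and
$$K_X\equiv\sum_i\kappa_i\Phi_i-\sum_E\Big(1-\frac n{m_E}\Big)E. \tag{3.1}$$

**Proposition 3.2.** *The divisor $K_X$ is ample, and $\mathcal E$ is the union of the irreducible curves $R$ with $K_X\cdot R<M$.*

*Proof.* A divisor $E$ with $m_E=m_j$ has multiplicity 1 in $f_1^*(t_j)$, and multiplicity $M/m_j$ in $f_i^*(1)$ for $i\ge2$. Put
$$\Theta_1=\sum_j\Big(1-\frac n{m_j}\Big)f_1^*(t_j),\qquad \Theta_i=\Big(1-\frac nM\Big)f_i^*(1)\quad(i\ge2).$$
For every $i$ the divisor $\Theta_i-\sum_E(1-n/m_E)E$ is then effective and contained in fibres of $f_i$. Moreover $\Theta_i\equiv\kappa_i'\Phi_i$, with
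$$\kappa_i-\kappa_i'\ge\frac1M-\frac1{a_i}-\frac1{b_i}>\delta:=\frac1{2M}.$$

Let $R\not\subset\mathcal E$ be an irreducible curve. Some $f_i$ is nonconstant on $R$. Using $\Theta_i$ for this $i$ in (3.1), we get $K_X\cdot R\ge\delta\,\Phi\cdot R$.

The map $\tilde P\to X$ is étale along the fibres of $f_i$ over $0$ and $\infty$, so these fibres have multiplicities $a_i$ and $b_i$. Hence $a_ib_i$ divides $\Phi_i\cdot R$, and
$$K_X\cdot R\ge\delta a_ib_i>M.$$
On the other hand $K_X|_E=\mathcal O(m_E-n)$, with $0<m_E-n<M$. This proves the second assertion.

It also shows that $K_X-\delta\Phi$ is nef and that $K_X$ is $\epsilon$-ample. So $K_X+N\Phi$ is ample for large $N$. The class $K_X$ is a positive combination of these two classes, hence ample. $\square$

**Lemma 3.3.** *Put $\lambda=n!\prod_{i\ge2}\deg K_{C_i}$. Then*
$$K_X^n\ge\lambda\kappa_1-(k+1)|D|^{n-1}>k\lambda.$$

*Proof.* By (3.1),
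$$K_X^n=\lambda\kappa_1-\Big(\frac{|D|}M\Big)^{n-1}\sum_j\frac{(m_j-n)^n}{m_j},$$
which gives the first inequality. The second follows from $\kappa_1>k+\frac12$ and
$$\lambda/2>(|G|/2)^{n-1}>(k+1)|D|^{n-1}.\qquad\square$$

### B) Fundamental group and automorphisms

Let $\mathbb D$ be the unit disc. Write $C_i=\mathbb D/N_i$, and let $T_i$ be the group of all lifts to $\mathbb D$ of elements of $G$. There is a surjection $\rho_i:T_i\to G$ with kernel $N_i$.

The group $T_i$ has one elliptic generator for each branch point, and the product of these generators is 1. Their orders are pairwise coprime, so $T_i$ is perfect. We have $P/G=\mathbb D^n/\Gamma$, where
$$\Gamma=\Big\{(\gamma_1,\dots,\gamma_n)\in\prod T_i\ \Big|\ \rho_1(\gamma_1)=\dots=\rho_n(\gamma_n)\Big\}.$$
Each projection $\Gamma\to T_i$ is surjective.

**Proposition 3.4.** *$X$ is simply connected.*

*Proof.* By 1.6, $\pi_1(X-\mathcal E)=\Gamma$. A small loop around $E$ generates the stabilizer of a point of $\mathbb D^n$ over $\epsilon(E)$. Hence $\pi_1(X)=\Gamma/\Gamma_0$, where $\Gamma_0$ is the normal subgroup generated by the elements with a fixed point.

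Let $x\in T_i$ be elliptic of order $m_j$. Then $\rho_i(x)$ has fixed points on all $n$ curves, so $x$ is the $i$-th component of an element of $\Gamma$ with a fixed point. Thus the image of $\Gamma_0$ in $T_i$ is a normal subgroup containing the generators attached to all branch points other than $0,\infty$. The two remaining generators have coprime orders, and become inverse to each other in the quotient. So $\Gamma_0\to T_i$ is surjective.

View $N_i$ as a subgroup of $\Gamma$, placed in the $i$-th factor. Then
$$\Gamma_0\supset[\Gamma_0,N_i]=[T_i,N_i].$$
The group $T_i/[T_i,N_i]$ is a perfect central extension of $G$, so $[T_i,N_i]=N_i$ by (G1). Therefore $\Gamma_0$ contains $\prod N_i$. It also maps onto $G=\Gamma/\prod N_i$, so $\Gamma_0=\Gamma$. $\square$

**Proposition 3.5.** *Distinct fibres of $\mathcal X\to\mathcal H$ are not isomorphic, and $\mathrm{Aut}(X)$ is trivial.*

*Proof.* Consider an isomorphism $X\to X'$ between two fibres, and mark the data of $X'$ with a prime. By 3.2 it carries $\mathcal E$ to $\mathcal E'$. By 1.6 it is induced by an automorphism $\phi$ of $\mathbb D^n$ with $\phi\Gamma\phi^{-1}=\Gamma'$.

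We have $\mathrm{Aut}(\mathbb D^n)=\mathrm{Aut}(\mathbb D)^n\rtimes S_n$. Only the $i$-th projection of $\Gamma$ or $\Gamma'$ contains an element of order $a_i$. So $\phi$ does not permute the factors, and $\phi=(\phi_1,\dots,\phi_n)$.

Each $\phi_i$ induces an automorphism of $\mathbb P^1$ which respects the branching orders. It fixes $0,1,\infty$, so it is the identity. The branch points of $C_1$ and $C_1'$ therefore agree. We may take $T_i'=T_i$, and then $\phi_i\in T_i$.

After composing $\phi$ with an element of $\Gamma'$ we may assume $\phi_2=1$. For $\gamma\in\Gamma$ the condition $\phi\gamma\phi^{-1}\in\Gamma'$ now reads
$$\rho_i'(\phi_i\gamma_i\phi_i^{-1})=\rho_2(\gamma_2)=\rho_i(\gamma_i).$$
For $i=1$ this says that $\phi_1$ induces an isomorphism of $G$-covers $C_1\to C_1'$. So the two points of $\mathcal H$ coincide.

If $X'=X$, take $\rho_i'=\rho_i$. The same equation shows that $\rho_i(\phi_i)$ is central, hence trivial. Thus $\phi\in\Gamma$, and the automorphism is the identity. $\square$

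### C) Small deformations

The following lemma is needed only for surfaces.

**Lemma 3.6.** *If $n=2$, the residue map*
$$H^0(X,\Omega^1_X(\log\mathcal E)\otimes K_X)\to\bigoplus_E H^0(E,K_X|_E)$$
*is surjective.*

*Proof.* Step 1) Let $p\in F$ have stabilizer of order $m=m_p$. Choose coordinates $u,v$ on the two factors in which the stabilizer acts by scalars, and consider an invariant germ
$$\tau=(A\,du+B\,dv)\otimes(du\wedge dv).$$
All monomials of $A$ and $B$ have degree $\equiv-3\pmod m$. In the chart $s=u^m$, $w=v/u$ of $X$ we have
$$\tau=\frac{u^{3-m}}m\Big(\frac{A+wB}m\,\frac{ds}s+B\,dw\Big)\otimes(ds\wedge dw).$$
The other chart is symmetric. So $\tau$ is a section of $\Omega^1_X(\log\mathcal E)\otimes K_X$, with residue
$$m^{-2}\big(A_{m-3}(1,w)+wB_{m-3}(1,w)\big)\,ds\wedge dw.$$
Here the subscript denotes the homogeneous part of that degree. Since $\deg K_X|_E=m-2$, every section of $K_X|_E$ arises in this way.

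Taking $G$-invariants is exact. It is therefore enough to prove the surjectivity of
$$H^0(P,\Omega^1_P\otimes K_P)\to\bigoplus_{p\in F}(\Omega^1_P\otimes K_P)\otimes\mathcal O_p/\mathfrak m_p^{m_p-2}.$$

Step 2) The bundle $\Omega_P^1\otimes K_P$ is the sum of the line bundles $2K_{C_i}\boxtimes K_{C_l}$ with $\{i,l\}=\{1,2\}$. We treat each summand separately.

Let $F_i$ be the projection of $F$ to $C_i$, and let $e_c$ be the order of the stabilizer of $c\in F_i$. Put $\Delta=\sum_{c\in F_i}(e_c-2)c$. Then
$$\deg K_{C_i}-\deg\Delta\ge|G|\Big(\frac1M-\frac1{a_i}-\frac1{b_i}\Big)>0,$$
so $H^0(2K_{C_i})\to H^0(2K_{C_i}|_\Delta)$ is surjective.

For $c\in F_i$ put $\Delta_c=\sum(m_p-2)p_l$, the sum being over the points $p\in F$ with $p_i=c$. The stabilizer of $c$ has at most $k+1$ subgroups of prime order. By 2.3, $\deg\Delta_c<(k+1)|D|$. By 2.4 and Serre duality, $H^0(K_{C_l})\to H^0(K_{C_l}|_{\Delta_c})$ is surjective.

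Now fix $p\in F$ and a monomial in $u,v$ of degree at most $m_p-3$. Choose a section of $2K_{C_i}$ whose restriction to $\Delta$ is the corresponding factor of the monomial at $p_i$, and zero elsewhere. Choose a section of $K_{C_l}$ whose restriction to $\Delta_{p_i}$ is the other factor at $p_l$, and zero elsewhere. Their product has the prescribed jet at $p$ and zero jet at every other point of $F$. $\square$

**Theorem 3.7.** *We have $h^1(X,\theta_X)\le k$, and every small deformation of $X$ is isomorphic to a fibre of $\mathcal X\to\mathcal H$.*

*Proof.* Let $\tilde{\mathcal E}\subset\tilde P$ be the exceptional divisor. The sheaf $\theta_X(-\log\mathcal E)$ pulls back to $\theta_{\tilde P}(-\log\tilde{\mathcal E})$. Consider the exact sequences
$$0\to\theta_{\tilde P}(-\log\tilde{\mathcal E})\to\theta_{\tilde P}\to\mathcal O_{\tilde{\mathcal E}}(-1)\to0,$$
$$0\to\theta_{\tilde P}\to\sigma^*\theta_P\to\theta_{\tilde{\mathcal E}}(-1)\to0.$$
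They give $R\sigma_*\theta_{\tilde P}(-\log\tilde{\mathcal E})=I_F\,\theta_P$. The stabilizers fix no nonzero tangent vector, so
$$H^1(X,\theta_X(-\log\mathcal E))=H^1(P,\theta_P)^G=\bigoplus_iH^1(C_i,\theta_{C_i})^G.$$
If $C_i$ has $r$ branch points, the invariant direct image of $\theta_{C_i}$ is $\mathcal O_{\mathbb P^1}(2-r)$. The space above therefore has dimension $k$.

If $n\ge3$, then $H^1(\mathcal O_E(E))=0$ for every $E$. So this space maps onto $H^1(\theta_X)$.

If $n=2$, Lemma 3.6 shows that $H^1(\Omega^1_X\otimes K_X)$ injects into $H^1(\Omega^1_X(\log\mathcal E)\otimes K_X)$. Serre duality again gives $h^1(\theta_X)\le k$.

The Kuranishi space of $X$ is thus an analytic germ in $\mathbb C^k$. The classifying map from a small open subset of the $k$-dimensional manifold $\mathcal H$ is injective by 3.5. By invariance of domain, its image contains a neighbourhood of the origin. $\square$

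## 4. Degenerations with canonical singularities

We now show that the branch points of $C_1$ cannot collide in a canonical family. The obstruction is the volume, that is, the number $K^n$ of the canonical model. Recall that
$$\mathrm{vol}(W)\ge e\cdot\mathrm{vol}(W')$$
for a dominant rational map $W\dashrightarrow W'$ of finite degree $e$.

**Theorem 4.1.** *Let $\mathcal V\to B$ be a canonical family. If one of its fibres is isomorphic to a fibre of $\mathcal X\to\mathcal H$, then all are.*

*Proof.* By 3.7 and 1.4 i) we may assume that $\mathcal V$ is pulled back from $\mathcal X$ over a dense open subset of $B$. Over this subset we get a family of covers $C_1\to\mathbb P^1$.

After a further finite base change it extends to a family of admissible $G$-covers $\mathcal C\to\mathcal L\to B$ [ACV]. This means that $\mathcal L$ is a family of stable $(k+3)$-pointed rational curves and $\mathcal C$ is a family of nodal curves with $\mathcal C/G=\mathcal L$. The cover is a principal $G$-bundle away from the nodes and marked points. The minimal resolution $\tilde{\mathcal C}\to\mathcal C$ adds only rational curves.

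Put $Q=C_2\times\dots\times C_n$, so that $\mathbb C(\mathcal V)=\mathbb C(\tilde{\mathcal C}\times Q)^G$. Fix $b\in B$, and extend the valuation defined by $V_b$ to $\mathbb C(\tilde{\mathcal C}\times Q)$. The residue field of the extension is finite over $\mathbb C(V_b)$, hence of general type.

By 1.4 ii) the extension is defined by a divisor birational to $C'\times Q$. Here $C'$ has genus at least 2, so it is the normalization of a component of $\mathcal C_b$. If $G'$ is the stabilizer of this component, then $V_b$ is birational to $(C'\times Q)/G'$.

Suppose $\mathcal L_b$ is singular. Each of its components then carries at most $k+2$ nodes and marked points. So $C'\to C'/G'=\mathbb P^1$ has degree $|G'|$ and at most $k+2$ branch points, which gives $\deg K_{C'}<k|G'|$. By 3.3,
$$\mathrm{vol}(V_b)\le\frac{\mathrm{vol}(C'\times Q)}{|G'|}=\frac{\lambda\deg K_{C'}}{|G'|}<k\lambda<K_X^n.$$
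This contradicts the invariance of plurigenera in 1.2.

Hence $\mathcal L_b$ is smooth and $C'=\mathcal C_b$ belongs to $\mathcal H$. Then $V_b$ is birational to a fibre of $\mathcal X$. Both are canonical models, so they are isomorphic. $\square$

*Proof of Theorem A.* Part i) is 3.2, 3.4 and 3.5. By 3.3, $K_X^n$ tends to infinity with $q$.

The fibres of $\mathcal X$ are equivalent to one another, since $\mathcal H$ is connected. It remains to apply 1.3 to the set $\mathcal F$ of these fibres. Condition b) is 4.1.

For a) we argue as in [Ca3, §1]. Let $V\to V'$ be finite and quasi-étale. If $V'\in\mathcal F$, the map is étale by purity of the branch locus, hence an isomorphism by 3.4.

If $V\in\mathcal F$, the Galois closure of $V\to V'$ is quasi-étale over $V$, so it equals $V$ for the same reason. Then $V'$ is the quotient of $V$ by a group of automorphisms, and $V'=V$ by 3.5. $\square$

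## 5. Ball quotients

The notation of this section is independent of sections 2–4. Let $\mathbb B=\mathbb B^n$, with an invariant Kähler form $\omega$. Put $d=n+1$ and $E=\mathbb Q(\sqrt{-1})$.

Let $p=\mathfrak p\bar{\mathfrak p}$ be a prime which splits in $E$. Let $A$ be the central division algebra of degree $d$ over $E$ with invariants $1/d$ at $\mathfrak p$, $-1/d$ at $\bar{\mathfrak p}$, and $0$ elsewhere. Its corestriction to $\mathbb Q$ splits, so it has an involution of the second kind [KMRT, 3.1]. After twisting by a suitable hermitian element, we may assume that the involution has signature $(n,1)$ on $A\otimes_{\mathbb Q}\mathbb R=M_d(\mathbb C)$.

Let $\mathbf G$ be the associated adjoint unitary group over $\mathbb Q$. Then
$$\mathbf G(\mathbb R)=PU(n,1),\qquad \mathbf G(\mathbb Q)\subset A^*/E^*.$$
Let $\mathcal A_p$ be the set of subgroups of $PU(n,1)$ commensurable with an arithmetic subgroup of $\mathbf G$. They are cocompact lattices, since $\mathbf G$ is anisotropic. They are contained in $\mathbf G(\mathbb Q)$, since $\mathbf G$ is adjoint [Bo].

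**Lemma 5.1.** *If $1\ne\gamma\in\mathbf G(\mathbb Q)$ has fixed points in $\mathbb B$, then its fixed locus has codimension $d-d/e$ for some divisor $e\ge2$ of $d$.*

*Proof.* A representative $x\in A^*$ generates a field $E(x)$ of degree $e\ge2$ dividing $d$. Its eigenvalues are the $e$ roots of its minimal polynomial, each with multiplicity $d/e$. The fixed locus is the set of negative lines in one eigenspace. $\square$

This codimension is always at least 2, and it is at least 3 if $n\ge4$.

By Burnside's theorem on linear groups of bounded exponent, there is $N=N(n)$ such that every subgroup of $PGL_d(\mathbb C)$ of exponent dividing $d$ has order at most $N$. The next lemma uses a device familiar from Shimura curves: ramification at a suitable prime excludes short geodesics.

**Lemma 5.2.** *For every $R>0$ there is a prime $p$ with the following property. For all $\Gamma\in\mathcal A_p$ and $o\in\mathbb B$, the set*
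$$S=\{\gamma\in\Gamma\mid \mathrm{dist}(o,\gamma o)\le R\}$$
*generates a group of exponent dividing $d$, hence of order at most $N$.*

*Proof.* By Hilbert's basis theorem there is $L$ with the following property. If $N+1$ elements of $PGL_d(\mathbb C)$ satisfy $w^d=1$ for all words $w$ of length at most $L$, then they do so for all words.

Suppose $\gamma\in\Gamma$ moves some point by at most $LR$. Then $\gamma$ is conjugate into a fixed compact subset of $PU(n,1)$. The characteristic polynomial of $\mathrm{Ad}\,\gamma$ has integer coefficients, so it belongs to a finite list independent of $p$ and $\Gamma$. Let $E'$ be the field generated over $E$ by the roots of these polynomials, and choose $p$ totally split in $E'$.

Let $x\in A^*$ represent such a $\gamma$, with eigenvalues $x_1,\dots,x_d$. The ratios $x_1/x_j$ are eigenvalues of $\mathrm{Ad}\,\gamma$. Hence
$$x_1^d=\mathrm{Nrd}(x)\prod_j(x_1/x_j)\in E',$$
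and the field $E(x^d)$ embeds in $E'$ over $E$. Thus $E(x^d)\otimes_E E_{\mathfrak p}$ is a product of copies of $E_{\mathfrak p}$. It lies in the division algebra $A\otimes_E E_{\mathfrak p}$, so $x^d\in E$, that is, $\gamma^d=1$.

It follows that any $N+1$ or fewer elements of $S$ generate a group of exponent dividing $d$. Such a group has order at most $N$. Hence $|S|\le N$, and the lemma follows. $\square$

We shall use the following form of the $L^2$ vanishing theorem [De]. Let $W$ be a hermitian vector bundle on a projective manifold with Kähler form $\omega$. Let $\varphi$ be a quasi-plurisubharmonic function, with multiplier ideal $\mathcal I(\varphi)$. If
$$i\Theta(W)+i\partial\bar\partial\varphi\otimes\mathrm{Id}\ge c\,\omega\otimes\mathrm{Id}$$
in the sense of Nakano for some $c>0$, then $H^1(K\otimes W\otimes\mathcal I(\varphi))=0$.

The cotangent bundle of $\mathbb B$ is Nakano positive. Indeed its curvature form on $u\in\theta\otimes\Omega^1$ is a positive constant times $|u|^2+|\mathrm{tr}\,u|^2$.

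**Theorem 5.3.** *Let $R$ be sufficiently large, depending only on $n$, and let $p$ be as in 5.2. Then $T^1_X=0$ for every $X=\mathbb B/\Gamma$ with $\Gamma\in\mathcal A_p$.*

*Proof.* Choose a torsion free normal subgroup $\Gamma'\subset\Gamma$ of finite index. Put $Y=\mathbb B/\Gamma'$, and let $Z\subset Y$ be the locus where $\Gamma/\Gamma'$ does not act freely.

Since $X$ is normal, a first order deformation which is trivial outside codimension 2 is trivial. Hence $T^1_X$ injects into $H^1(Y-Z,\theta_Y)$. By [CV], $H^1(Y,\theta_Y)=0$. The local cohomology sequence therefore gives an injection
$$T^1_X\hookrightarrow\ker\big(H^2_Z(Y,\theta_Y)\to H^2(Y,\theta_Y)\big). \tag{5.4}$$
We have $H^2_Z(Y,\theta_Y)=H^0(\mathcal H^2_Z(\theta_Y))$. The map (5.4) is induced by an $\mathcal O_X$-linear map from $\mathcal T^1_X$ to the direct image of $\mathcal H^2_Z(\theta_Y)$.

By 5.2 all stabilizers have order at most $N$. So the singularities of $X$ belong to a finite list of linear quotients, which depends only on $n$.

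*Case $n\ge4$.* By 5.1, $Z$ has codimension at least 3. So $H^2_Z(Y,\theta_Y)=0$, as in [Sc].

*Case $n=2$.* Here $Z$ is finite. There is $s$, depending only on the finite list, such that the image of (5.4) is killed by $I_Z^s$.

The part of $H^2_Z(Y,\theta_Y)$ killed by $I_Z^s$ is $\mathrm{Ext}^2(\mathcal O_Y/I_Z^s,\theta_Y)$. Its map to $H^2(Y,\theta_Y)$ is Serre dual to the restriction
$$H^0(\Omega^1_Y\otimes K_Y)\to H^0(\Omega^1_Y\otimes K_Y\otimes\mathcal O_Y/I_Z^s).$$
It is therefore enough to prove that $H^1(\Omega^1_Y\otimes K_Y\otimes I_Z^s)=0$.

Two distinct points of $\mathbb B$ with nontrivial stabilizers are more than $R/2$ apart. Otherwise both stabilizers would lie in one finite group, by 5.2. This group has a fixed point, which by 5.1 would coincide with both points. So the balls of radius $R/4$ around these points are disjoint.

On each of these balls take standard coordinates $t$ of $\mathbb B$ vanishing at its centre, and set
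$$\varphi=(s+1)\,\chi(r-R/4)\log|t|^2.$$
Here $r$ is the distance from the centre, and $\chi$ is a fixed smooth function equal to 1 on $(-\infty,-1]$ and to 0 on $[0,\infty)$. Weights of this kind are used in [HT]. Extended by zero, $\varphi$ descends to $Y$, and $\mathcal I(\varphi)=I_Z^s$.

The function $\log|t|^2$ is plurisubharmonic. It tends to zero as $r\to\infty$, together with its first two covariant derivatives. Hence $i\partial\bar\partial\varphi\ge-\eta\,\omega$, where $\eta\to0$ as $R\to\infty$. For large $R$ the vanishing theorem applies to $W=\Omega^1_Y$, as required.

*Case $n=3$.* Local cohomology of $\theta_Y$ with finite support vanishes in degree 2. By (5.4) it is thus enough to show that every $\xi\in H^0(\mathcal T^1_X)$ vanishes at the general point of each singular curve of $X$.

Let $C\subset Z$ be an irreducible curve. It is smooth, and is covered by a totally geodesic disc $\Delta\subset\mathbb B$. An element $\gamma\ne1$ of $\Gamma$ fixing $\Delta$ pointwise has two double eigenvalues $x_1,x_2$, conjugate over $E$. It acts on the normal bundle by the scalar $x_2/x_1$. This scalar is a fourth root of unity by 5.2, so it lies in $E$. Conjugation over $E$ inverts it, so it equals $-1$.

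Call a point of $C$ or $\Delta$ *special* if its stabilizer has order greater than 2. At the other points of $C$, the quotient $X$ is locally the product of a line and a singularity of type $A_1$. Its transversal equation spans
$$(\det N_C^\vee)^2\subset\mathrm{Sym}^2\,\mathrm{Sym}^2N_C^\vee,$$
where $N_C$ is the normal bundle of $C$ in $Y$. So away from the special points, $\mathcal T^1_X$ pulls back canonically to the line bundle $(\det N_C)^2$.

Thus $\xi$ defines a meromorphic section of $(\det N_C)^2$. In each of the finitely many linear models, $\mathcal T^1$ has finitely many generators. Hence the poles of this section have order at most some universal $s$.

Since $C$ is totally geodesic, $K_Y\cdot C=2\deg K_C$, and so $\deg N_C=-\deg K_C$. If the section is nonzero and $C$ has $\nu$ special points, we get
$$2\deg K_C\le s\nu.$$

Each special point of $\Delta$ is the only fixed point in $\Delta$ of some element of $\Gamma$. By 5.2, a disc of radius $R/2$ in $\Delta$ therefore contains at most $N$ special points. Let $a(R)$ be the area of such a disc. Integrating over its centre gives
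$$\nu\le N\,\mathrm{area}(C)/a(R).$$
By Gauss–Bonnet, $\deg K_C$ is a fixed positive multiple of $\mathrm{area}(C)$. For large $R$ the two inequalities are incompatible, so the section is zero. $\square$

*Proof of Theorem B.* Take $R$ and $p$ as in 5.3. Let $\mathcal F$ be the set of quotients $\mathbb B/\Gamma$, with $\Gamma\in\mathcal A_p$, which have canonical singularities. It contains the quotients by torsion free lattices. By 5.1 its members are canonical models. Any two have a common quasi-étale cover in $\mathcal F$, so they are equivalent.

Condition b) of 1.3 follows from 5.3 and 1.5. For a), let $V\to V'$ be a finite quasi-étale morphism of canonical models.

If $V'=\mathbb B/\Gamma$, then purity and 1.6 show that $V$ is the quotient of $\mathbb B$ by a subgroup of finite index in $\Gamma$.

If $V\in\mathcal F$, the same argument shows that the Galois closure of $V\to V'$ is $\mathbb B/\Gamma_1$ for some $\Gamma_1\in\mathcal A_p$. The smooth locus of $\mathbb B/\Gamma_1$ is the quotient of the free locus, since there are no reflections. By 1.6 the Galois group lifts to a group $\Gamma_2\subset PU(n,1)$ containing $\Gamma_1$ with finite index. Hence $V'=\mathbb B/\Gamma_2$ lies in $\mathcal F$.

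By 1.3, $\mathcal F$ is the set of canonical models of one Q.E.D. class. Its smooth members are uniformized by the ball. A product of curves of general type is a smooth canonical model uniformized by the polydisc, so it is not in this class.

Finally, the property in 5.2 is invariant under conjugation, and no cocompact lattice has it for every $R$. Letting $R$ grow, we obtain infinitely many nonconjugate classes $\mathcal A_p$. $\square$
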